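\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\N}{\mathbb N}
\newcommand{\Ninf}{\mathbb N^\infty}
\newcommand{\Sinf}{\mathbb S^\infty}
\newcommand{\Sup}{\bigsqcup}
\newcommand{\Inf}{\bigsqcap}
\newcommand{\ext}[1]{[\![#1]\!]}
\newcommand{\lfp}{\operatorname{\mathbf{lfp}}}
\newcommand{\gfp}{\operatorname{\mathbf{gfp}}}
\newcommand{\fp}{\operatorname{\mathbf{fp}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Lit}{\mathrm{Lit}_A(\tau)}
\newcommand{\Strat}{\mathrm{Strat}}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\ta}{\mathbf a}
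\newcommand{\tb}{\mathbf b}
\newcommand{\tx}{\mathbf x}
\newcommand{\ty}{\mathbf y}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }

\title{A Short Proof of the Sum-of-Strategies Theorem\\ for Fixed-Point Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Semiring provenance evaluates a logical statement in a commutative semiring in
order to record how its truth depends on atomic facts. Dannert, Gr\"adel, Naaf
and Tannen proved that, in every absorptive, fully continuous semiring, the
value of a sentence of least fixed-point logic is the supremum of the values of
the strategies in its model-checking game.

We give a short, self-contained proof of this theorem, with no restriction on
the alternation of least and greatest fixed points. The proof works directly in
the given semiring and treats one fixed-point atom at a time. For a single
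atom, the only infinite construction needed is to restart one strategy
whenever the play returns to that atom. Fixed-point iterations, truncations of
strategies and free semirings are not used.
\end{abstract}

\section{Introduction}

In semiring provenance \cite{GKT07}, atomic facts carry values from a
commutative semiring. Disjunctions and existential quantifiers add these
values, and conjunctions and universal quantifiers multiply them. What the
resulting value says about a sentence $\psi$ is explained by a
\emph{sum-of-strategies theorem}: it is the sum, over the strategies for
verifying $\psi$, of the product of the facts on which the strategy relies. For
first-order logic this follows from distributivity, and the statement extends
to least fixed points and reachability games \cite{GT20}.

\head{Arbitrary fixed points}
Dannert, Gr\"adel, Naaf and Tannen \cite{DGNT} established such a theorem for
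the full logic LFP over absorptive, fully continuous semirings
(Theorem~\ref{thm:main} below). The difficulty lies in greatest fixed points.
Their proof matches the $n$-th stage of a fixed-point iteration with strategies
truncated after $n$ unfoldings. Different stages may be witnessed by different
strategies, so a single infinite strategy has to be assembled from pieces of a
deep truncation. This is their Puzzle Lemma. The argument takes place in a
semiring $\Sinf[X]$ of generalized absorptive polynomials, and it needs a
description of infima in $\Sinf[X]$ and a bound on closure ordinals. A universal
property then carries the result to other semirings.

\head{One atom at a time}
All of these steps can be avoided. We show that the values of the game form a
fixed point, and we compare it with an arbitrary fixed point $g$. To do so, we
stop the game at the atoms $R\tb$ of the fixed-point variable, paying $g(\tb)$
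there, and then remove the stops one by one. Each removal concerns a single
unknown $x$, and for greatest fixed points it comes down to
\[
  x\le a+(c_1+\dots+c_r)\,x
  \quad\Longrightarrow\quad
  x\le a+c_1^\infty+\dots+c_r^\infty .
\]
Here $a$ accounts for the strategies that never return to the atom, and $c_j$
comes from a strategy that does return. Restarting that strategy at every
return gives one of value $c_j^\infty$. The algebra behind this step is Naaf's
solution of an equation in one unknown \cite{Naaf21}, and the elimination of
unknowns follows Beki\'c \cite{Bekic}. Our contribution is to carry out both on
strategies, which makes nested fixed points no harder than a single one.

Every lemma that we use is proved below. The universal property of $\Sinf[X]$,
which is the other principal result of \cite{DGNT}, plays no role in the
argument. We give a short proof of it in the appendix.

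\section{Preliminaries: Absorptive Semirings}\label{sec:prelim}

\begin{definition}
A commutative semiring $(K,+,\cdot,0,1)$ is \emph{absorptive} if $1+a=1$ for
all $a\in K$. Its \emph{natural order} is given by $a\le b\iff a+b=b$. It is
\emph{fully continuous} if every chain has a supremum $\Sup$ and an infimum
$\Inf$, and the maps $x\mapsto a+x$ and $x\mapsto ax$ preserve suprema and
infima of non-empty chains.
\end{definition}

Throughout, $K$ is absorptive and fully continuous. Thus $a+b$ is the supremum
of $a$ and $b$, both operations are monotone, $0\le a\le 1$, and $ab\le a$. In
particular, the partial products of a sequence descend, and we define
$\prod_{i<\infty}a_i$ as their infimum. We write $\Ninf=\N\cup\{\infty\}$,
$a^0=1$ and $a^\infty=\Inf_k a^k$.

\begin{lemma}\label{lem:alg}
The following hold in $K$.
\begin{enumerate}
\item[(1)] $\Inf_k(a_k\circ b_k)=(\Inf_k a_k)\circ(\Inf_k b_k)$ for descending
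  sequences $(a_k),(b_k)$ and $\circ\in\{+,\cdot\}$.
\item[(2)] $(a_1+\dots+a_r)^\infty=a_1^\infty+\dots+a_r^\infty$.
\item[(3)] If $x\le a+bx$, then $x\le a+b^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By continuity, the right-hand side is $\Inf_i\Inf_j (a_i\circ b_j)$, and
$a_i\circ b_j\ge a_k\circ b_k$ for $k=\max(i,j)$.

(2) It suffices to treat two summands. Each term in the expansion of
$(a+b)^{2k}$ has a factor $a^k$ or $b^k$, so
$(a+b)^{2k}\le a^k+b^k\le(a+b)^k$. Take infima and use (1).

(3) We have $x\le 1=a+b^0$, and $x\le a+b^k$ implies
$x\le a+ab+b^{k+1}=a+b^{k+1}$. Take the infimum over $k$.
\end{proof}

A \emph{profile} on a finite set $D$ is a map $m\colon D\to\Ninf$. Profiles are
added and compared pointwise. For $\rho\colon D\to K$ we put
$\rho^m=\prod_{d\in D}\rho(d)^{m(d)}$. This value increases with $\rho$ and
decreases with $m$.

\begin{lemma}\label{lem:profiles}
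Let $\rho\colon D\to K$.
\begin{enumerate}
\item[(1)] If $m=\sum_{i<n}m_i$ with $n\in\Ninf$, then
  $\rho^m=\prod_{i<n}\rho^{m_i}$.
\item[(2)] Every set $M$ of profiles has a finite set $\min M$ of minimal
  elements, and $\Sup_{m\in M}\rho^m$ exists and equals
  $\sum_{m\in\min M}\rho^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If exponents $e_k$ increase to $e$, then $a^e=\Inf_k a^{e_k}$. By
Lemma~\ref{lem:alg}(1), it follows that $\rho^m=\Inf_k\rho^{p_k}$ whenever
profiles $p_k$ increase to $m$. The identity $\rho^{m+m'}=\rho^m\rho^{m'}$ is
clear for finite entries. Applying it to $\min(m,k)$ and $\min(m',k)$ and
taking infima gives it in general. This settles finite $n$, and passing to
partial sums settles $n=\infty$.

(2) This is Dickson's lemma. Every infinite sequence in the well-order $\Ninf$
has an infinite non-decreasing subsequence. Thinning out once for each
coordinate shows the same for profiles. Hence $\min M$ is finite and every
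$m\in M$ lies above some $m'\in\min M$, for which $\rho^m\le\rho^{m'}$.
\end{proof}

\section{Provenance Semantics for LFP}

We follow the definitions of \cite{DGNT}. Fix a finite relational vocabulary
$\tau$ and a finite non-empty universe $A$. The set $\Lit$ consists of the
atoms and negated atoms over $A$, including equalities and inequalities.

Negation is evaluated by passing to negation normal form, so we only consider
formulae in this form. They are built from literals and from atoms $R\ty$ of
fixed-point variables by $\lor,\land,\exists,\forall$ and the operators
$[\fp R\tx.\,\theta](\ty)$, where $\fp\in\{\lfp,\gfp\}$. Each fixed-point
variable is bound only once, and the free first-order variables of $\theta$ are
among $\tx$.\footnote{The game in \cite{DGNT} presupposes this, and it is no
restriction. Parameters can be appended to the arguments of $R$, starting with
the outermost operators. The new update operator acts as the old one for each
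value of the parameters separately, so no provenance value changes.}

\begin{definition}
A \emph{$K$-interpretation} is a map $\pi\colon\Lit\to K$ that gives equalities
and inequalities their truth values $0$ or $1$. Let $\rho$ extend $\pi$ by
values for the atoms of the free fixed-point variables of $\phi$. Then
$\rho\ext{\phi(\ta)}$ is defined inductively. Literals and atoms are evaluated
by $\rho$, the operators $\lor,\exists$ by sums, and the operators
$\land,\forall$ by products. Finally,
\[
  \rho\ext{[\fp R\tx.\,\theta](\tb)}=\fp(F)(\tb),
  \qquad\text{where}\qquad
  F(g)(\tb)=\rho[R\mapsto g]\ext{\theta(\tb)} .
\]
Here the \emph{update operator} $F$ acts on the functions
$g\colon A^{|\tx|}\to K$, ordered pointwise, and $\rho[R\mapsto g]$ extends
$\rho$ by $R\tb\mapsto g(\tb)$.
\end{definition}

The existence of the least and greatest fixed points will be a by-product of
our proof.

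\section{Game-theoretic analysis}

Fix an LFP-sentence $\psi$.

\begin{definition}
The positions of the \emph{model-checking game} $\mathcal G(A,\psi)$ are the
instances $\phi(\ta)$ of subformulae of $\psi$. For convenience we include all
literals and all atoms $R\tb$, whether reachable or not. Literals are terminal.
Verifier chooses a disjunct at $\lor$ and an instance at $\exists$, and
Falsifier does the same at $\land$ and $\forall$. (Two such moves count as
different even if they lead to the same formula.) From both
$[\fp R\tx.\,\theta](\tb)$ and $R\tb$ there is a single move, to $\theta(\tb)$.

Each fixed-point variable $R$ has a priority $\Omega(R)$, even for $\gfp$ and
odd for $\lfp$, with $\Omega(R)\le\Omega(Q)$ whenever $R$ is free in the formula
that binds $Q$. A variable \emph{recurs} in an infinite play if its atoms are
visited infinitely often. Verifier wins the play if the least priority of a
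recurring variable is even.
\end{definition}

We use two standard properties of this winning condition. First, it ignores
finite prefixes. Second:
\begin{itemize}
\item[(P)] Suppose that $R$ recurs in a play, but no variable whose binder
  encloses that of $R$ does. Then Verifier wins if, and only if, $R$ is bound
  by $\gfp$.
\end{itemize}
To see this, take any recurring variable $Q$. As long as some recurring variable
is free in the formula binding $Q$, replace $Q$ by it. This moves outwards and
does not increase the priority. For the final $Q$, the play eventually stays
within the formula binding $Q$. So $R$ is bound within that formula, which
forces $Q=R$. Hence $\Omega(R)$ is the least recurring priority.

\head{Strategies and their values}
A \emph{strategy} from a position $v$ is a tree labelled by positions, with root
$v$. Terminal positions are leaves, a node of Verifier has one child, for the
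move that she chooses, and a node of Falsifier has one child for each move. The
branches of the tree are the plays consistent with the strategy. We write
$\Strat(v)$ for the set of strategies from $v$.

\begin{definition}
A strategy $\Ss$ is \emph{winning} if Verifier wins all its infinite plays. Its
profile $\#_\Ss$ counts, for each terminal position, the leaves with that label.
Its value is $\pi\ext\Ss=\pi^{\#_\Ss}$ if $\Ss$ is winning, and $\pi\ext\Ss=0$
otherwise.
\end{definition}

\begin{theorem}[Sum of Strategies \cite{DGNT}]\label{thm:main}
For every LFP-sentence $\psi$ and every interpretation $\pi\colon\Lit\to K$ in
an absorptive, fully continuous semiring $K$,
\[
  \pi\ext\psi=\Sup\{\pi\ext\Ss\mid\Ss\in\Strat(\psi)\}.
\]
\end{theorem}

\subsection{An Example}

We first illustrate the method on the example that motivates the Puzzle Lemma
in \cite{DGNT}. Let $\psi=[\gfp Rx.\,\exists y(Exy\land Ry)](u)$ and
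$A=\{u,v\}$. The edges $uu$, $uv$, $vv$ have values $p,q,r$, and $vu$ has value
$0$. Cutting off the paths $u\cdots uvvv\cdots$ on their arrival at $v$ gives
the values $p^kq$. Their infimum $p^\infty q$ does not describe any path, which
is why limits of truncations need care.

Consider instead any fixed point $g$, so that
\[
  g(v)=r\,g(v),\qquad g(u)=q\,g(v)+p\,g(u).
\]
Lemma~\ref{lem:alg}(3) gives $g(v)\le r^\infty$, and a second application gives
$g(u)\le qr^\infty+p^\infty$. The two summands are the values of the strategies
that follow $uvvv\cdots$ and $uuu\cdots$. Each infinite power arises from
restarting one strategy at one atom.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsubsection*{Stopping the Game}

A \emph{payoff} is a map $\rho\colon D\to K$ on a set $D\supseteq\Lit$ of
positions. It \emph{stops} the game at $D$: all moves out of $D$ are deleted,
and the winning condition for infinite plays is unchanged. We call the plays and
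strategies of the stopped game \emph{$\rho$-plays} and \emph{$\rho$-strategies}.
They depend only on $D$. Put
\[
  \val_\rho(v)=\Sup\{\rho^{\#_\Ss}\mid
  \Ss\text{ is a winning $\rho$-strategy from }v\}.
\]
The theorem asserts that $\pi\ext\psi=\val_\pi(\psi)$. We note three facts.
\begin{itemize}
\item[(V1)] $\val_\rho(v)$ is the sum of the values of finitely many winning
  $\rho$-strategies from $v$.
\item[(V2)] For fixed $D$, $\val_\rho(v)$ is monotone in $\rho$.
\item[(V3)] If $v\in D$, then $\val_\rho(v)=\rho(v)$. Otherwise,
  $\val_\rho(v)$ is the sum (if Verifier moves) or the product (if Falsifier
  moves) of the values $\val_\rho(v')$ over the moves $v\to v'$.
\end{itemize}
Indeed, (V1) is Lemma~\ref{lem:profiles}(2), and (V2) is clear. For (V3), a
winning strategy from $v\notin D$ consists of a winning strategy after one move
or after each move, respectively. In the second case the values multiply, by
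Lemma~\ref{lem:profiles}(1), and we expand the product of the finite sums from
(V1).

The next two lemmas compare $\rho$ with a payoff $\rho[z\mapsto x]$ that has one
more stop $z\notin D$. The value of a winning $\rho[z\mapsto x]$-strategy $\Tt$
has the form
\[
  c_\Tt\,x^{n_\Tt},\qquad\text{where}\qquad
  c_\Tt=\prod_{d\in D}\rho(d)^{\#_\Tt(d)},\quad n_\Tt=\#_\Tt(z).
\]
First, a stop that pays the value of the rest of the game changes nothing.

\begin{lemma}[Grafting]\label{lem:graft}
If $z\notin D$ and $w=\val_\rho(z)$, then $\val_{\rho[z\mapsto w]}=\val_\rho$.
\end{lemma}

\begin{proof}
The winning $\rho$-strategies from $v$ are exactly the trees obtained from a
winning $\rho[z\mapsto w]$-strategy $\Tt$ from $v$ by replacing each $z$-leaf
with a winning $\rho$-strategy from $z$. This is because an infinite branch
either lies in $\Tt$ or has a tail in one of the grafted trees.

Fix $\Tt$ and let $n=n_\Tt$. As $\Tt$ is finitely branching, its $z$-leaves can
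be indexed by $i<n$. It suffices to show that $c_\Tt w^n$ is the supremum of the
values of the trees obtained from $\Tt$. By Lemma~\ref{lem:profiles}(1),
grafting strategies of values $s_i$ gives the value
$c_\Tt\prod_{i<n}s_i\le c_\Tt w^n$. Conversely, write $w=w_1+\dots+w_r$ as in
(V1). Then $w^n$ is a finite sum of products $\prod_{i<n}w_{j_i}$, by
distributivity if $n<\infty$, and by Lemma~\ref{lem:alg}(2) if $n=\infty$. So
$c_\Tt w^n$ is a finite sum of values of trees obtained from $\Tt$.
\end{proof}

\subsubsection*{Closing a Loop}

\begin{lemma}[Loop Lemma]\label{lem:loop}
Let $z\notin D$ have a single move $z\to z'$, let $x\in K$, and put
$\rho'=\rho[z\mapsto x]$.
\begin{enumerate}
\item[(a)] If Verifier loses every $\rho$-play that visits $z$ infinitely often,
  and $\val_{\rho'}(z')\le x$, then $\val_\rho\le\val_{\rho'}$.
\item[(b)] If Verifier wins every $\rho$-play that visits $z$ infinitely often,
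  and $\val_{\rho'}(z')\ge x$, then $\val_\rho\ge\val_{\rho'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=\val_\rho(z)$. By Lemma~\ref{lem:graft} and (V2), it suffices to show
$w\le x$ in (a) and $w\ge x$ in (b).

(a) Let $\Ss$ be a winning $\rho$-strategy from $z$. Some $z$-node of $\Ss$ has
no other $z$-node below it, since otherwise some branch would visit $z$
infinitely often. The subtree $\Tt$ at the child of this node is a winning
$\rho'$-strategy from $z'$ with $n_\Tt=0$, and its leaves are leaves of $\Ss$.
Hence $\rho^{\#_\Ss}\le c_\Tt\le\val_{\rho'}(z')\le x$.

(b) By (V1), there are finitely many winning $\rho'$-strategies $\Tt$ from $z'$
such that
\[
  x\le\sum_\Tt c_\Tt\,x^{n_\Tt}
   \le\sum_{n_\Tt=0}c_\Tt+\Big(\sum_{n_\Tt>0}c_\Tt\Big)x .
\]
Parts (3) and (2) of Lemma~\ref{lem:alg} give
\begin{equation}\label{eq:loop}
  x\le\sum_{n_\Tt=0}c_\Tt+\sum_{n_\Tt>0}c_\Tt^\infty .
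\end{equation}
For each $\Tt$, let $\Tt^*$ be the $\rho$-strategy from $z$ that moves to $z'$,
follows $\Tt$, and starts afresh whenever it reaches $z$. It is winning, because
each of its infinite plays visits $z$ infinitely often or has a tail in one copy
of $\Tt$. It contains one copy of $\Tt$ if $n_\Tt=0$, and countably infinitely
many otherwise. By Lemma~\ref{lem:profiles}(1), its value is $c_\Tt$ or
$c_\Tt^\infty$, respectively. So every summand in \eqref{eq:loop} is at most
$w$.
\end{proof}

\subsubsection*{The Induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a subformula $\phi$ of $\psi$, let $D_\phi$ consist of $\Lit$ and of all
atoms of the variables in whose scope $\phi$ lies. We show by induction on
$\phi$ that, for all $\ta$ and all $\rho\colon D_\phi\to K$ extending $\pi$, the
value $\rho\ext{\phi(\ta)}$ is defined and
\[
  \rho\ext{\phi(\ta)}=\val_\rho(\phi(\ta)).
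\]
The case $\phi=\psi$ is the theorem. For literals, atoms, connectives and
quantifiers, the claim follows from (V3).

Let $\phi=[\fp R\tx.\,\theta](\ty)$. By the induction hypothesis, the update
operator is
\[
  F(g)(\tb)=\val_{\rho[R\mapsto g]}(\theta(\tb)).
\]
Put $w(\tb)=\val_\rho(\theta(\tb))$. By (V3), this is also the value of
$\val_\rho$ at $R\tb$ and at $[\fp R\tx.\,\theta](\tb)$. So we have to show that
$w=\fp(F)$. Applying Lemma~\ref{lem:graft} to the atoms $R\tb$ in turn gives
$\val_{\rho[R\mapsto w]}=\val_\rho$, and therefore $F(w)=w$.

Now let $g$ be any fixed point of $F$. List the tuples as $\tb_1,\dots,\tb_N$,
and let $\rho_i$ be $\rho[R\mapsto g]$ with the stops $R\tb_1,\dots,R\tb_i$
removed. Thus $\rho_0=\rho[R\mapsto g]$, $\rho_N=\rho$, and
$\rho_{i-1}=\rho_i[R\tb_i\mapsto g(\tb_i)]$. An infinite $\rho_i$-play avoids
$D_\phi$. By (P), if it visits $R\tb_i$ infinitely often, then Verifier wins it
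when $\fp=\gfp$ and loses it when $\fp=\lfp$.

Suppose that $\fp=\gfp$. We claim that $\val_{\rho_0}\le\val_{\rho_i}$ for all
$i$. If this holds for $i-1$, then
\[
  g(\tb_i)=F(g)(\tb_i)=\val_{\rho_0}(\theta(\tb_i))
  \le\val_{\rho_{i-1}}(\theta(\tb_i)),
\]
so Lemma~\ref{lem:loop}(b), for the payoff $\rho_i$ and $z=R\tb_i$, yields
$\val_{\rho_{i-1}}\le\val_{\rho_i}$. This proves the claim. Taking $i=N$ and
evaluating at the positions $\theta(\tb)$, we obtain $g\le w$. Hence $w$ is the
greatest fixed point of $F$.

If $\fp=\lfp$, the same argument with the inequalities reversed and with
Lemma~\ref{lem:loop}(a) gives $g\ge w$. Hence $w$ is the least fixed point
of $F$.
\end{proof}

\section{Related Work}

Theorem~\ref{thm:main} and its setting are due to Dannert, Gr\"adel, Naaf and
Tannen \cite{DGNT}. Parts (1) and (2) of Lemma~\ref{lem:alg} and the finiteness
of antichains of profiles also appear there. So do the ideas of cutting
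strategies at fixed-point atoms and of repeating part of a strategy forever.
Their Puzzle Lemma handles all atoms of a variable at once, and so it must find
a repeatable layer in a truncation and select matching pieces from it. With a
single atom, every strategy that returns to the atom can be repeated as it is.

The closest work in method is that of Naaf \cite{Naaf21} on systems of
polynomial equations. He expresses their least and greatest solutions as sums
over derivation trees, again using truncations and the universal property.
Separately, building on Hopkins and Kozen \cite{HK99}, he solves such systems
symbolically by eliminating unknowns. In one unknown, the extremal solutions of
$X=P(X)$ are $P(0)$ and $P(0)+P'(1)^\infty$. The Loop Lemma is a version of
these formulae for strategies, and we claim no novelty for the algebra in it.
The point here is that elimination itself proves the correspondence with
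strategies, even when the body of the fixed point contains further fixed points.
Gr\"adel, L\"ucking and Naaf \cite{GLN24} prove a sum-of-strategies theorem for
the special case of B\"uchi games, and they also apply Dickson's lemma to
profiles of strategies. The subject is treated further in Naaf's dissertation
\cite{Naaf24}. We have not had access to its full text, so our comparison is
with the papers just cited.

Reducing simultaneous fixed points to single ones is the principle of Beki\'c
\cite{Bekic}, which is a standard tool for the $\mu$-calculus \cite{AN01}. Our
removal of stops is a form of it. In a related spirit, Santocanale
\cite{San02} identifies the sets of winning strategies of parity games with
nested initial algebras and final coalgebras.

\section{Conclusion and Outlook}

The sum-of-strategies theorem for full LFP follows from two operations on
strategies: grafting at one position and restarting at one position. The proof
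also shows that less is required of $K$ than full continuity. The only suprema
that it uses are finite sums, by Lemma~\ref{lem:profiles}(2), and the only
infima are those of descending sequences. Consequently, the semantics of LFP is
well defined, and Theorem~\ref{thm:main} holds, in every absorptive commutative
semiring in which descending sequences have infima that are preserved by
addition and multiplication.

Finiteness of the game is used in Dickson's lemma and in the removal of stops.
An extension to infinite universes would need a replacement for both.

\appendix
\section{Appendix: On the Universal Property}

This appendix depends only on Sect.~\ref{sec:prelim}. For a finite set $X$, the
semiring $\Sinf[X]$ consists of the antichains of profiles on $X$, read as sums
of monomials. They are added and multiplied as polynomials, after which
coefficients and absorbed monomials are dropped. By
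Lemma~\ref{lem:profiles}(2), we may identify an antichain with its upward
closure, and every upward closed set $U$ of profiles arises in this way, from
$\min U$. The sum of $U$ and $U'$ is then their union, their product is
$\{m+m'\mid m\in U,\ m'\in U'\}$, and the natural order is inclusion. Suprema
are unions and infima are intersections.

\begin{theorem}[Universality \cite{DGNT}]
Let $K$ be absorptive and fully continuous. Every map $h\colon X\to K$ has a
unique extension to a semiring homomorphism $H\colon\Sinf[X]\to K$ that
preserves suprema and infima of non-empty chains.
\end{theorem}

\begin{proof}
Every element of $\Sinf[X]$ is a finite sum of finite products of elements $x$
and $x^\infty=\Inf_k x^k$ with $x\in X$. This gives uniqueness. Define
\[
  H(U)=\Sup_{m\in U}h^m=\sum_{m\in\min U}h^m .
\]
This map extends $h$ and preserves $0$, $1$ and arbitrary unions. It preserves
products by Lemma~\ref{lem:profiles}(1) and distributivity.

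Let $\mathcal C$ be a non-empty chain with intersection $U$. Clearly
$H(U)\le\Inf H(\mathcal C)$. For the converse, fix $k\in\N$, and let
$m^\uparrow$ result from a profile $m$ by raising all entries above $k$ to
$\infty$. There are only finitely many profiles of the form $m^\uparrow$. As
$\mathcal C$ is a chain, some $U'\in\mathcal C$ omits all of those that lie
outside $U$. If $m\in U'$, then $m^\uparrow\in U'$, so $m^\uparrow\in U$. Thus
$m^\uparrow\ge u$ for some $u\in\min U$, and then $m\ge\min(u,k)$. It follows
that
\[
  \Inf H(\mathcal C)\le H(U')\le\sum_{u\in\min U}h^{\min(u,k)} .
\]
By Lemma~\ref{lem:alg}(1), the infimum of the right-hand side over all $k$ is
$H(U)$.
\end{proof}

\end{document}
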